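\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Hodge Numbers of Homogeneous Zero Loci]{Hodge Numbers of Singular Vector Varieties and Homogeneous Zero Loci}
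\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute all Hodge numbers of the singular vector variety of a generic hyperquiver representation. More generally, we compute all Hodge numbers of the general zero locus of every completely reducible, globally generated homogeneous vector bundle on every flag variety $G/P$. No ampleness is assumed. The answer is a finite recursion over subsets of the Dynkin diagram. For varieties of subrepresentations, and for Fano schemes of linear spaces on complete intersections, the recursion is a single identity with Gaussian binomial coefficients. We obtain it by decomposing the cohomology into Tate twists of primitive Hodge structures.
\end{abstract}

\maketitle

\section{Introduction}

The Lefschetz hyperplane theorem and the Riemann--Roch formula together determine the Hodge numbers of a complete intersection in projective space. In this paper we give a replacement for the first of these tools that applies to the varieties defined by systems of tensors, for which the classical statement fails.

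\bigskip

{\bf Singular Vectors and Their Topology.} A \emph{hyperquiver} has finite sets $V$ of vertices and $E$ of edges, and each edge $e$ has sources $s_1(e),\ldots,s_{\mu(e)}(e)$ and a target $t(e)$. A \emph{representation} $\bR$ places $\CC^{d_i}$ at the vertex $i$ and a multilinear map $T_e$, from the source spaces to the target space, on the edge $e$. Its \emph{singular vector variety} $\cS(\bR)$ consists of the tuples of lines $K_i\subseteq\CC^{d_i}$ with
\begin{equation}\label{eq:sv}
T_e(K_{s_1(e)},\ldots,K_{s_{\mu(e)}(e)})\subseteq K_{t(e)}
\end{equation}
for every edge. Muller, Nanda and Seigal \cite{MNS} introduced these varieties and computed their dimension and degree, extending the count of singular vectors by Friedland and Ottaviani \cite{FO}. They proposed the cohomology of $\cS(\bR)$ as a source of finer invariants.

\bigskip

{\bf Homogeneous Zero Loci.} The variety $\cS(\bR)$ is the zero locus of a section of a completely reducible, globally generated homogeneous vector bundle on a flag variety. So are quiver Grassmannians, Fano schemes of linear spaces, and large families of Fano and Calabi--Yau manifolds \cite{BFMT,DFT}. These bundles are seldom ample, and their zero loci can have transcendental cohomology far from the middle degree. The usual approach to the Hodge numbers combines Koszul complexes with the Borel--Weil--Bott theorem. It leads to maps whose ranks are not known in advance, and it may give only partial answers \cite[Section 2.5]{BFMT}. We solve the problem for all such bundles.

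\bigskip

{\bf Main Result.} For a smooth projective variety $Z$ we write
\[
h(Z)=\sum_{p,p'}h^{p,p'}(Z)\,u^pv^{p'},\qquad q=uv,\qquad \theta_k=(-1)^kq^{k(k-1)/2}.
\]
We use the notation $[n]=1+q+\cdots+q^{n-1}$, and $[n]!$ and $\qb nk$ for the corresponding factorials and binomial coefficients. For Laurent polynomials in $u$ and $v$, the relation $A\equiv_N B$ means that $A-B$ has no monomial of total degree greater than $N$.

We first state the result for singular vectors. Given $\mathbf{k}$ with $1\le k_i\le d_i$, let $E_{\mathbf k}$ be the set of edges all of whose sources $i$ have $k_i=1$. Let $\cS_{\mathbf k}\subseteq\prod_i\Gr(k_i,d_i)$ consist of the tuples of subspaces that satisfy \eqref{eq:sv} for $e\in E_{\mathbf k}$. Thus $\cS_{(1,\ldots,1)}=\cS(\bR)$. The expected codimension and dimension are
\[
r_{\mathbf k}=\sum_{e\in E_{\mathbf k}}(d_{t(e)}-k_{t(e)}),\qquad N_{\mathbf k}=\sum_{i\in V}k_i(d_i-k_i)-r_{\mathbf k}.
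\]

\begin{theorem}\label{thm:special}
Let $\bR$ be a generic representation of a hyperquiver. For every $\mathbf k$,
\[
\sum_{\mathbf k\le\mathbf l\le\mathbf d}q^{\,r_{\mathbf l}-r_{\mathbf k}}\Bigl(\prod_{i\in V}\theta_{l_i-k_i}\qb{l_i}{k_i}\Bigr)\,h(\cS_{\mathbf l})\ \equiv_{N_{\mathbf k}}\ 0.
\]
These identities, Serre duality and the Riemann--Roch formula \eqref{eq:hrr} determine all Hodge numbers of $\cS(\bR)$.
\end{theorem}

The term $\mathbf l=\mathbf k$ is $h(\cS_{\mathbf k})$. So the identity gives the Hodge numbers of $\cS_{\mathbf k}$ above the middle degree from those of the varieties with larger index. Duality gives those below, and the Euler characteristics $\chi(\Omega^p)$ give the middle row.

\begin{example}
Take one edge $(1,2)\to3$ and $\mathbf d=(3,3,3)$, and put $Y_k=\cS_{(1,1,k)}$. For $\mathbf k=(1,1,k)$ with $k<3$, the terms with $(l_1,l_2)\ne(1,1)$ are products of Grassmannians and cancel. Since $h(Y_3)=[3]^2$, what remains is
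\[
h(Y_2)\equiv_5 q^{-1}[3]^3,\qquad h(Y_1)\equiv_4 q^{-1}\bigl([2]\,h(Y_2)-[3]^3\bigr).
\]
Riemann--Roch gives $h^{3,2}(Y_2)=h^{2,3}(Y_2)=1$ in the middle row of $Y_2$, and we find
\[
h(\cS(\bR))=1+3q+5q^2+3q^3+q^4+(q+q^2)(u+v).
\]
This fourfold has odd cohomology in degrees $3$ and $5$. Indeed, it is the blow-up of $\PP^2\times\PP^2$ along the elliptic curve $T(x,y)=0$.
\end{example}

Our argument passes to the dual of the space of sections. A vector in the dual space has a \emph{support}, which generalises the column space of a matrix. As a result, the total space of the dual bundle maps to this vector space with flag varieties as fibres. The decomposition theorem for this map can be worked out completely. Cohomology relative to a general affine hyperplane then converts the decomposition into the cohomology of the zero locus, and each simple summand contributes in a single degree.

\bigskip

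{\bf Related Work.} For ample bundles, Sommese's theorem gives the cohomology outside the middle degree \cite[Section 7.1]{Laz}. For case-by-case computations without ampleness, see \cite{BFMT,DFT,Fr}. For Fano schemes, Debarre and Manivel \cite{DM} determined the cohomology in low degrees. Complete answers are known in special cases, including lines on cubics \cite{GS}, planes on cubic fivefolds \cite{Feng}, and intersections of two quadrics \cite{CVX,JS}.

The scheme of combining a Lefschetz theorem with duality and Euler characteristics is due to Danilov and Khovanskii \cite{DK}, who used it in tori. The passage to the dual space is a Fourier transform. It was applied to Fano schemes of two quadrics in \cite{CVX}, and to quiver Grassmannians of generic representations by Nakajima \cite{Na} and Kimura and Qin \cite{KQ}. Those two papers on quivers are the closest antecedents of Section \ref{sec:lefschetz}. The maps that we decompose are Kempf's collapsings \cite{Ke}, and our index sets resemble those of Satake \cite{Sat}. Our contribution is to find supports for all completely reducible bundles, and to extract from them every Hodge number of the zero locus.

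\bigskip

{\bf Outline.} Section \ref{sec:loci} defines the varieties that enter the recursion. Section \ref{sec:main} states the general result, Theorem \ref{thm:main}, and applies it. We introduce support systems in Section \ref{sec:supports}, and prove a Lefschetz-type theorem for them in Section \ref{sec:lefschetz}. Section \ref{sec:homogeneous} constructs the support system of a homogeneous bundle, and Section \ref{sec:middle} treats the middle degree and completes the proofs. The results that we quote on Hodge modules and perverse sheaves are stated in Appendix \ref{app}.

\section{The zero loci}\label{sec:loci}

Varieties are complex, and cohomology has rational coefficients unless we say otherwise. A flag variety is a quotient $G/P$ with $G$ semisimple and $P$ parabolic, so products of Grassmannians are included.

\begin{remark}\label{rem:generic}
Suppose that a vector space of sections generates a bundle of rank $r$ on a smooth projective variety. By Bertini's theorem, the sections whose zero scheme is empty or smooth of pure codimension $r$ form a non-empty Zariski-open set. These zero schemes make up a smooth projective family over a connected base, so they all have the same Hodge numbers. In this paper a representation is \emph{generic} if its tensors are general and independent. The paper \cite{MNS} also lets edges share a tensor. Our Hodge numbers apply to such a representation whenever its singular vector scheme is smooth of the expected dimension.
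\end{remark}

We allow the tensors to have symmetries. For each edge $e$, fix an idempotent $\varepsilon_e$ in the group algebra of those permutations of the source positions that preserve the tuple of sources. We consider representations with $T_e\circ\varepsilon_e=T_e$. The identity, the symmetriser and the antisymmetriser give arbitrary, symmetric and alternating tensors. For a tuple of vector spaces $A=(A_i)$, put $A_e=\varepsilon_e\bigl(\bigotimes_jA_{s_j(e)}\bigr)$.

\begin{definition}
For $0\le\mathbf a\le\mathbf b\le\mathbf d$, let $\cS_{\mathbf a,\mathbf b}$ be the variety of tuples of flags $A_i\subseteq B_i\subseteq\CC^{d_i}$, of dimensions $a_i$ and $b_i$, with $T_e(A_e)\subseteq B_{t(e)}$ for all $e$. Its expected codimension and dimension are
\[
r_{\mathbf a,\mathbf b}=\sum_{e}(d_{t(e)}-b_{t(e)})\dim A_e,\qquad
N_{\mathbf a,\mathbf b}=\sum_i\bigl(a_i(d_i-a_i)+(b_i-a_i)(d_i-b_i)\bigr)-r_{\mathbf a,\mathbf b}.
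\]
\end{definition}

When $\mathbf a=\mathbf b$, this is the variety of subrepresentations of dimension vector $\mathbf a$.

Now let $G$ be semisimple and simply connected, with a fixed Borel subgroup, maximal torus and set $\Delta$ of simple roots. For $S\subseteq\Delta$, let $R_S$ be the set of roots in the span of $S$. Let $G_S$ be the subgroup generated by their root subgroups, $W_S$ its Weyl group, and $P_S$ the standard parabolic subgroup whose Levi factor has roots $R_S$. Put $W_S(q)=\sum_{w\in W_S}q^{\ell(w)}$. We write $U_Q$ for the unipotent radical of a parabolic subgroup $Q$.

Fix $P=P_I$. By the Borel--Weil theorem, every completely reducible, globally generated homogeneous bundle on $G/P$ has the form
\[
\sB=\bigl(G\times_PM^{U_P}\bigr)^\vee
\]
for a finite-dimensional $G$-module $M$, and its space of sections is $M^\vee$.

\begin{definition}\label{def:companions}
A subset $J\subseteq\Delta$ is \emph{admissible} if each connected component of $J$ in the Dynkin diagram contains a node outside $I$. Let $J^\perp$ be the set of simple roots orthogonal to all of $J$, and put
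\[
J^+=J\cup(I\cap J^\perp),\qquad Q_J=P_{J^+},\qquad \Gamma_J=U_{Q_J}G_J.
\]
The group $\Gamma_J$ is normal in $Q_J$. We define
\[
X_J=G/Q_J,\qquad \sB_J=\bigl(G\times_{Q_J}M^{\Gamma_J}\bigr)^\vee,\qquad r_J=\operatorname{rank}\sB_J,\qquad N_J=\dim X_J-r_J.
\]
A section $\sigma\in M^\vee$ of $\sB$ induces a section of $\sB_J$, with zero locus $Z_J\subseteq X_J$.
\end{definition}

The variety of interest is $Z_\varnothing\subseteq G/P$. To obtain $\sB_J$ from $\sB$, delete the irreducible summands whose highest weight is not orthogonal to $J$, and regard the remaining highest weights as defining irreducible bundles on $X_J$.

\section{Main theorem and applications}\label{sec:main}

Define a matrix indexed by the admissible sets by
\begin{equation}\label{eq:f}
f_{JJ'}=\frac{W_{J'}(q)}{W_{J'\cap J^+}(q)}\quad\text{if }J\subseteq J',\qquad f_{JJ'}=0\quad\text{otherwise.}
\end{equation}
It is unitriangular over $\mathbb Z[q]$, and it depends only on $G/P$. Let $\bar f$ be its inverse.

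\begin{theorem}\label{thm:main}
Let $\sigma$ be a general section of a completely reducible, globally generated homogeneous bundle on $G/P$.
\begin{enumerate}[(a)]
\item For each admissible $J$,
\[
\sum_{J'\supseteq J}\bar f_{JJ'}\,q^{\,r_{J'}-r_J}\,h(Z_{J'})\ \equiv_{N_J}\ 0.
\]
These identities, Serre duality and \eqref{eq:hrr} determine all Hodge numbers of all the $Z_J$.
\item There are sub-Hodge structures $\Pi_J\subseteq H^{N_J}(Z_J)$ and non-negative integers $m_{JJ',k}$ with
\[
H^j(Z_J)\cong\bigoplus_{\substack{J'\supseteq J,\ k\ge0\\ j=N_{J'}+2(k+r_{J'}-r_J)}}\Pi_{J'}(r_J-r_{J'}-k)^{\oplus m_{JJ',k}}.
\]
The integers are given by the recursion in Proposition \ref{prop:decomposition}. The Hodge polynomial of $\Pi_J$ is the part of degree $N_J$ of the sum in (a).
\item As $\sigma$ varies, the monodromy representation on $H^j(Z_J,\CC)$ has a decomposition with the same multiplicities. Its non-zero summands $\cL_{J'}$ have dimension $\dim\Pi_{J'}$, and are irreducible and pairwise non-isomorphic.
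\end{enumerate}
\end{theorem}

For hyperquivers we can write down the inverse matrix, after changing the index set.

\begin{theorem}\label{thm:subreps}
For a generic representation with any prescribed symmetries, and all $\mathbf a\le\mathbf b$,
\[
\sum_{\mathbf a'\le\mathbf a,\ \mathbf b'\ge\mathbf b}q^{\,r_{\mathbf a',\mathbf b'}-r_{\mathbf a,\mathbf b}}\Bigl(\prod_{i\in V}\frac{\theta_{a_i-a_i'}\,\theta_{b_i'-b_i}\,[b_i'-a_i']!}{[a_i-a_i']!\,[b_i-a_i]!\,[b_i'-b_i]!}\Bigr)h(\cS_{\mathbf a',\mathbf b'})\ \equiv_{N_{\mathbf a,\mathbf b}}\ 0.
\]
These identities, Serre duality and \eqref{eq:hrr} determine all Hodge numbers of all the $\cS_{\mathbf a,\mathbf b}$. The analogues of Theorem \ref{thm:main}(b) and (c) hold.
\end{theorem}

In particular, we obtain the Hodge numbers of every quiver Grassmannian of a generic quiver representation. Next we specialise to Fano schemes. Fix general homogeneous polynomials on $\CC^n$ of positive degrees $\delta_1,\ldots,\delta_c$, and let $F_m\subseteq\Gr(m,n)$ be the variety of subspaces on which they vanish. Then $F_0$ is a point, $F_1$ is a complete intersection, and $F_m$ parametrises the $(m-1)$-planes in $F_1$.

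\begin{corollary}\label{cor:fano}
Put $r_m=\sum_j\binom{m+\delta_j-1}{\delta_j}$ and $N_m=m(n-m)-r_m$. For $1\le m\le n$,
\[
\sum_{s=0}^m\theta_{m-s}\,q^{\,r_s-r_m}\qb{n-s}{m-s}\,h(F_s)\ \equiv_{N_m}\ 0.
\]
The same holds for isotropic subspaces of general alternating forms, with $r_m=\sum_j\binom m{\delta_j}$.
\end{corollary}

\begin{proof}
Use two vertices with $\mathbf d=(n,1)$, and one edge from the first vertex to the second for each form. Apply Theorem \ref{thm:subreps} with $\mathbf a=(m,0)$ and $\mathbf b=(n,0)$. The terms with $b_2'=0$ give the stated sum. Those with $b_2'=1$ contribute a multiple of
\[
\sum_s\theta_{m-s}\qb{n-s}{m-s}\qb ns=\qb nm\sum_s\theta_{m-s}\qb ms,
\]
which vanishes by the $q$-binomial theorem.
\end{proof}

\begin{example}[Lines on a complete intersection]
The case $m=1$ is the numerical form of the Lefschetz hyperplane theorem. For $m=2$ we get
\[
h(F_2)\equiv_{N_2}q^{\,r_1-r_2}\,[n-1]\,h(F_1)-q^{\,1-r_2}\qb n2.
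\]
For a cubic threefold this reads $h(F_2)\equiv_2q^2+5q(u+v)$. Hence the Fano surface is connected and has irregularity $5$.
\end{example}

\begin{example}[Planes on a cubic]
For one cubic we have $(r_1,r_2,r_3)=(1,4,10)$, so
\[
h(F_3)\equiv_{N_3}q^{-6}[n-2]\,h(F_2)-q^{-8}\qb{n-1}2h(F_1)+q^{-7}\qb n3.
\]
For $n=7$ this gives $h(F_3)\equiv_2q^2+21q(u+v)$, in agreement with \cite{Feng}.

For $n=10$, the variety $F_3$ is Voisin's Calabi--Yau manifold of dimension $11$ \cite{Vo}. The primitive cohomology of the cubic has Hodge polynomial $\eta=45u^5v^3+252u^4v^4+45u^3v^5$. Let $\zeta$ be the Hodge polynomial of its symmetric square. Then $h(F_1)=[9]+\eta$, and by \cite{GS}
\[
h(F_2)=1+q+2q^2+2q^3+3q^4[5]+2q^9+2q^{10}+q^{11}+q^{12}+q^{-1}[7]\,\eta+q^{-2}\zeta.
\]
Substituting, we obtain
\[
h(F_3)\equiv_{11}q^{11}+q^{10}+2q^9+3q^8+3q^7+3q^6+(q^5+q^4+2q^3+2q^2)\,\eta+(q^{-1}+q^{-2})\,\zeta.
\]
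Thus $F_3$ has no odd cohomology outside degree $11$, and
\[
(b_0,b_2,b_4,b_6,b_8,b_{10})=(1,\ 1,\ 344,\ 345,\ 59340,\ 59340).
\]
As a check, for a very general cubic this leaves four independent Hodge classes in $H^{10}(F_3)$, whereas the Grassmannian has five. Schubert calculus confirms that the polynomial $21c_1^5-94c_1^3c_2+87c_1c_2^2+69c_1^2c_3-66c_2c_3$ in the Chern classes of the dual tautological bundle annihilates the class of $F_3$.
\end{example}

\section{Support systems}\label{sec:supports}

In this section we isolate the property of the dual bundles that drives the proof, and verify it for hyperquivers.

\begin{definition}\label{def:system}
A \emph{support system} on a finite-dimensional vector space $M$ consists of
\begin{enumerate}[(i)]
\item a finite partially ordered set of indices;
\item polynomials $f_{\alpha\beta}\in\mathbb Z[q]$, with $f_{\alpha\alpha}=1$ and with $f_{\alpha\beta}=0$ unless $\alpha\le\beta$;
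\item for each $\alpha$, a flag variety $X_\alpha$ and a subbundle $\sK_\alpha\subseteq X_\alpha\times M$, with projection $\pi_\alpha:\sK_\alpha\to M$.
\end{enumerate}
We require that each $\varphi$ in the image of one of the projections has a \emph{type} $\beta$ with the following property. The fibre $\pi_\alpha^{-1}(\varphi)\subseteq X_\alpha$ is empty if $\alpha\not\le\beta$. If $\alpha\le\beta$, it is a translate of a smooth Schubert variety, with Hodge polynomial $f_{\alpha\beta}$.
\end{definition}

The type of $\varphi$ is the largest index with a non-empty fibre. That fibre is a single point, which we think of as the support of $\varphi$. We write
\[
r_\alpha=\operatorname{rank}\sK_\alpha,\qquad n_\alpha=\dim X_\alpha+r_\alpha,\qquad N_\alpha=\dim X_\alpha-r_\alpha.
\]
Each $\sigma\in M^\vee$ restricts to a section of $\sK_\alpha^\vee$, and these sections generate it. Let $Z_\alpha\subseteq X_\alpha$ be the zero locus of $\sigma$. The map $\pi_\alpha$ is projective, so its image $Y_\alpha$ is closed and irreducible. Let $O_\beta$ be the set of vectors of type $\beta$, and call $\beta$ \emph{essential} if $O_\beta\ne\varnothing$.

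\begin{lemma}\label{lem:strata}
In a support system the following hold.
\begin{enumerate}[(a)]
\item We have $Y_\alpha=\coprod_{\beta\ge\alpha}O_\beta$. If $\beta$ is essential, then $O_\beta$ is open in $Y_\beta$ and has dimension $n_\beta$.
\item An index $\alpha$ is essential if and only if $n_\beta+\deg_qf_{\alpha\beta}<n_\alpha$ for all essential $\beta>\alpha$.
\item Each sheaf $R^j\pi_{\alpha*}\QQ$ is constant on each $O_\beta$. Its stalks vanish for odd $j$, and are sums of copies of $\QQ(-k)$ for $j=2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first formula restates the definition. It gives $O_\beta=Y_\beta\setminus\bigcup_{\gamma>\beta}Y_\gamma$, and $\pi_\beta$ is bijective over this set. This proves (a). For essential $\beta>\alpha$, the set $\pi_\alpha^{-1}(O_\beta)$ has dimension $n_\beta+\deg_qf_{\alpha\beta}$. The union of these sets is the closed subset $\sK_\alpha\setminus\pi_\alpha^{-1}(O_\alpha)$ of an irreducible variety of dimension $n_\alpha$, which proves (b).

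A Schubert variety is a union of Bruhat cells, so the cohomology of $X_\alpha$ surjects onto that of every fibre. This gives the statement about stalks. It also exhibits $R^j\pi_{\alpha*}\QQ$ as a quotient of the constant sheaf with stalk $H^j(X_\alpha)$. On the connected set $O_\beta$, the stalks of the kernel have constant dimension. The stalk of a subsheaf of a constant sheaf is contained in all nearby stalks, so the kernel is constant on $O_\beta$. Hence so is the quotient.
\end{proof}

For a hyperquiver, the dual of the space of representations is
\[
M=\bigoplus_{e\in E}\varepsilon_e\Bigl(\bigotimes_j\CC^{d_{s_j(e)}}\Bigr)\otimes(\CC^{d_{t(e)}})^\vee.
\]

\begin{proposition}\label{prop:hyperquiver}
The varieties $\cS_{\mathbf k}$ are the zero loci of a support system on $M$, with
\[
f_{\mathbf k,\mathbf l}=\prod_i\qb{l_i}{k_i}\qquad(\mathbf k\le\mathbf l).
\]
The varieties $\cS_{\mathbf a,\mathbf b}$ are the zero loci of a support system on $M$, with
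\[
f_{(\mathbf a,\mathbf b),(\mathbf a',\mathbf b')}=\prod_i\frac{[b_i'-a_i']!}{[a_i-a_i']!\,[b_i-a_i]!\,[b_i'-b_i]!}\qquad(\mathbf a'\le\mathbf a,\ \mathbf b'\ge\mathbf b).
\]
\end{proposition}

\begin{proof}
For the first system, where $\varepsilon_e=1$, let $\sK_{\mathbf k}$ have fibre $\bigoplus_{e\in E_{\mathbf k}}\bigl(\bigotimes_jK_{s_j(e)}\bigr)\otimes K_{t(e)}^\perp$ at $(K_i)$. Suppose that $\varphi$ lies in one such fibre. Each non-zero component $\varphi_e$ is then a pure tensor $x_1\otimes\cdots\otimes x_\mu\otimes\xi_e$. If $i$ is a source of such an edge, let $L_i$ be the line spanned by the corresponding factor; it equals $K_i$. Otherwise, let $L_i$ be the common kernel of the $\xi_e$ with $t(e)=i$. In both cases $L_i\ne0$, and $L_i$ is killed by these $\xi_e$. It follows that $\varphi$ lies in the fibre at a tuple $(K_i')$, of any dimension vector $\mathbf k'$, if and only if $K_i'\subseteq L_i$ for all $i$. Thus $\pi_{\mathbf k'}^{-1}(\varphi)=\prod_i\Gr(k_i',L_i)$, and $\varphi$ has type $(\dim L_i)$.

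For the second system, let $\sK_{\mathbf a,\mathbf b}$ have fibre $\bigoplus_eA_e\otimes B_{t(e)}^\perp$ at $(A_i\subseteq B_i)$. Given $\varphi$, let $A_i'$ be the sum of the images of the flattenings of the $\varphi_e$ along all source positions that carry the vertex $i$. Let $B_i'$ be the annihilator of the corresponding sum for target positions. Then $\varphi$ lies in the fibre at $(A_i\subseteq B_i)$ if and only if $A_i'\subseteq A_i\subseteq B_i\subseteq B_i'$ for all $i$. These conditions define a product of flag varieties of the spaces $B_i'/A_i'$. It is a translate of a Schubert variety, with the stated Hodge polynomial.
\end{proof}

\section{Lefschetz-type theorem}\label{sec:lefschetz}

Fix a support system on $M$, and let $\bar f$ be the inverse of its matrix $f$.

\begin{theorem}[Lefschetz-Type Theorem]\label{thm:lefschetz}
For general $\sigma\in M^\vee$, there are sub-Hodge structures $\Pi_\alpha\subseteq H^{N_\alpha}(Z_\alpha)$, with Hodge polynomials $p_\alpha$, such that the following hold for all $\alpha$.
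\begin{enumerate}[(a)]
\item $\sum_{\beta\ge\alpha}\bar f_{\alpha\beta}\,q^{\,r_\beta-r_\alpha}\,h(Z_\beta)\equiv_{N_\alpha-1}p_\alpha$.
\item With the multiplicities of Proposition \ref{prop:decomposition},
\[
H^j(Z_\alpha)\cong\bigoplus_{\substack{\beta,k\\ j=N_\beta+2(k+r_\beta-r_\alpha)}}\Pi_\beta(r_\alpha-r_\beta-k)^{\oplus m_{\alpha\beta,k}}.
\]
\item Over a Zariski-open subset of $M^\vee$, the local system $H^j(Z_\alpha,\CC)$ is a sum of local systems $\cL_\beta$ of rank $\dim\Pi_\beta$, with the same multiplicities. The non-zero $\cL_\beta$ are irreducible and pairwise non-isomorphic.
\end{enumerate}
\end{theorem}

We work in the derived category of mixed Hodge modules on $M$, and all functors are derived. For essential $\beta$, let $\cI_\beta$ be the intersection complex of $Y_\beta$, shifted to restrict to $\QQ$ in degree $0$ on the smooth locus. For inessential $\beta$ we put $m_{\alpha\beta,k}=0$ and $\Pi_\beta=0$.

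\begin{proposition}\label{prop:decomposition}
For every $\alpha$ there is an isomorphism
\begin{equation}\label{eq:decomposition}
\pi_{\alpha*}\QQ\cong\bigoplus_{\beta\ge\alpha\ \mathrm{essential}}\ \bigoplus_{k\ge0}\cI_\beta(-k)[-2k]^{\oplus m_{\alpha\beta,k}}.
\end{equation}
Put $m_{\alpha\beta}=\sum_km_{\alpha\beta,k}q^k$. There are polynomials $g_{\beta\gamma}\in\mathbb Z[q]$, indexed by essential $\beta\le\gamma$, such that
\begin{enumerate}[(i)]
\item $f_{\alpha\gamma}=\sum_\beta m_{\alpha\beta}\,g_{\beta\gamma}$ for all $\alpha$ and all essential $\gamma$;
\item $m_{\alpha\beta}(q)=q^{\,n_\alpha-n_\beta}\,m_{\alpha\beta}(q^{-1})$;
\item $m_{\beta\beta}=g_{\beta\beta}=1$ for essential $\beta$, and $2\deg_qg_{\beta\gamma}<n_\beta-n_\gamma$ for $\beta<\gamma$.
\end{enumerate}
These conditions determine $m$ and $g$ recursively.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:saito}, the complex $\pi_{\alpha*}\QQ$ is a sum of shifted intersection complexes $\mathrm{IC}(Y,\mathbb L)$. Consider one summand. Its cohomology sheaves are direct summands of the $R^j\pi_{\alpha*}\QQ$, so they are constant on every $O_\beta$ by Lemma \ref{lem:strata}(c). The points where its stalk is non-zero therefore form a union of sets $O_\beta$ with $\beta\ge\alpha$. The closure $Y$ of this union is irreducible, so $Y=Y_\beta$ for an essential $\beta$. The local system underlying $\mathbb L$ is constant. At a general point of $Y$, the stalk of the summand is a direct summand of the cohomology of the fibre. It therefore lies in an even degree $2k$ and has type $(k,k)$. Hence $\mathbb L$ is a sum of copies of $\QQ(-k)$, which proves \eqref{eq:decomposition}.

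If $\beta$ is essential, then $\pi_\beta$ is bijective over $O_\beta$, so $m_{\beta\beta}=1$. In particular $\cI_\beta$ is a summand of $\pi_{\beta*}\QQ$. Its stalks thus lie in even degrees, and their dimensions are constant on each $O_\gamma$. Let the coefficient of $q^k$ in $g_{\beta\gamma}$ be the dimension in degree $2k$. Taking stalks in \eqref{eq:decomposition} gives (i). The support condition in Theorem \ref{thm:saito}, with $\dim O_\gamma=n_\gamma$, gives (iii). Verdier duality sends $\pi_{\alpha*}\QQ$ to $\pi_{\alpha*}\QQ(n_\alpha)[2n_\alpha]$ and $\cI_\beta$ to $\cI_\beta(n_\beta)[2n_\beta]$. It therefore exchanges the summands indexed by $k$ and $n_\alpha-n_\beta-k$, which is (ii).

Finally, fix $\alpha<\gamma$ with $\gamma$ essential. By induction on the size of the interval from $\alpha$ to $\gamma$, we know the polynomial
\[
f_{\alpha\gamma}-\sum_{\alpha<\beta<\gamma}m_{\alpha\beta}\,g_{\beta\gamma}.
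\]
If $\alpha$ is inessential, it equals $m_{\alpha\gamma}$. Otherwise it equals $m_{\alpha\gamma}+g_{\alpha\gamma}$. In that case its coefficients of $q^k$ with $2k\ge n_\alpha-n_\gamma$ are those of $m_{\alpha\gamma}$, and (ii) gives the others.
\end{proof}

Next we pass from $M$ to the zero loci. Let $\mathbb A_\sigma=\{\varphi\in M:\sigma(\varphi)=1\}$, and let $\iota$ be the inclusion of its complement in $M$. For a complex $C$ of mixed Hodge modules on $M$, define the mixed Hodge structures
\[
\Phi^i(C)=H^i(M,\iota_!\iota^*C).
\]

\begin{lemma}\label{lem:thom}
For general $\sigma$ we have $\Phi^{j+2r_\alpha}(\pi_{\alpha*}\QQ)\cong H^j(Z_\alpha)(-r_\alpha)$, and $\Phi^i(\cI_\beta)=0$ unless $i=n_\beta$.
\end{lemma}

\begin{proof}
We drop the index $\alpha$. By proper base change, $\Phi^*(\pi_*\QQ)$ is the cohomology of the pair $(\sK,\pi^{-1}(\mathbb A_\sigma))$. The projection $\sK\to X$ is a vector bundle. The set $\pi^{-1}(\mathbb A_\sigma)$ meets the fibre over $x$ in an affine hyperplane if $x\notin Z$, and misses it if $x\in Z$. It is therefore a bundle of affine spaces over $X\setminus Z$. Hence the projection induces an isomorphism
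\[
H^*(X,X\setminus Z)\cong H^*(\sK,\pi^{-1}(\mathbb A_\sigma)).
\]
By Remark \ref{rem:generic}, the variety $Z$ is empty or smooth of codimension $r$. The first claim now follows from the Thom isomorphism. The second is Theorem \ref{thm:beilinson} for the perverse sheaf $\cI_\beta[n_\beta]$, because $\mathbb A_\sigma$ is a general affine hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lefschetz}]
For essential $\beta$, define $\Pi_\beta=\Phi^{n_\beta}(\cI_\beta)(r_\beta)$. Since $\cI_\beta$ is a summand of $\pi_{\beta*}\QQ$, Lemma \ref{lem:thom} shows that $\Pi_\beta$ is a summand of $H^{N_\beta}(Z_\beta)$. So $p_\beta$ is homogeneous of degree $N_\beta$. Apply $\Phi^{j+2r_\alpha}$ to \eqref{eq:decomposition}. The summand indexed by $(\beta,k)$ contributes only when $j+2r_\alpha=n_\beta+2k$, and then contributes $\Pi_\beta(-r_\beta-k)$. This proves (b).

Taking Hodge polynomials in (b) gives
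\begin{equation}\label{eq:mp}
q^{r_\alpha}h(Z_\alpha)=\sum_\beta m_{\alpha\beta}\,q^{r_\beta}p_\beta.
\end{equation}
Let $\bar g$ be the inverse of the unitriangular matrix $g$. Put $w_\beta=\sum_\gamma\bar g_{\beta\gamma}\,q^{r_\gamma}p_\gamma$ for essential $\beta$, and $w_\beta=0$ otherwise. By Proposition \ref{prop:decomposition}(i), the right side of \eqref{eq:mp} equals $\sum_\beta f_{\alpha\beta}w_\beta$. Inverting $f$ yields
\[
w_\alpha=\sum_\beta\bar f_{\alpha\beta}\,q^{r_\beta}h(Z_\beta).
\]
For $\beta<\gamma$, the entry $\bar g_{\beta\gamma}$ is a signed sum, over chains from $\beta$ to $\gamma$, of products of entries of $g$. Hence $2\deg_q\bar g_{\beta\gamma}<n_\beta-n_\gamma$ by Proposition \ref{prop:decomposition}(iii). Moreover, $q^{r_\gamma}p_\gamma$ is homogeneous of degree $n_\gamma$. It follows that $w_\alpha\equiv_{n_\alpha-1}q^{r_\alpha}p_\alpha$. This also holds for inessential $\alpha$, where both sides vanish. Dividing by $q^{r_\alpha}$ proves (a).

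For (c), let $\rho_\alpha:\sK_\alpha^\perp\to M^\vee$ be the projection from the annihilator of $\sK_\alpha$. Its fibre over $\sigma$ is $Z_\alpha$, and its source has dimension $\dim M+N_\alpha$. Extend coefficients to $\CC$, and apply the Fourier transform $\mathsf F$ of Theorem \ref{thm:fourier} to \eqref{eq:decomposition}. This gives
\[
\rho_{\alpha*}\CC[\dim M+N_\alpha]\cong\bigoplus_{\beta,k}\mathsf F(\cI_\beta[n_\beta])[n_\alpha-n_\beta-2k]^{\oplus m_{\alpha\beta,k}}.
\]
The perverse sheaves $\mathsf F(\cI_\beta[n_\beta])$ are simple and pairwise non-isomorphic. Over a dense open set where all the $\rho_\alpha$ are smooth, they restrict to shifted local systems $\cL_\beta[\dim M]$. A simple perverse sheaf is the intermediate extension of any non-zero restriction to an open set. So the non-zero $\cL_\beta$ are irreducible and pairwise non-isomorphic. Taking cohomology sheaves gives the decomposition in (c). Comparing dimensions with (b), by descending induction on $\beta$, shows that $\cL_\beta$ has rank $\dim\Pi_\beta$.
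\end{proof}

\section{Supports for homogeneous bundles}\label{sec:homogeneous}

In this section we show that Definition \ref{def:companions} gives a support system. A vector $\varphi\in M$ lies in the fibre of $\sB_J^\vee$ at $xQ_J$ exactly when its stabiliser contains $x\Gamma_Jx^{-1}$. We must therefore describe the conjugates of the groups $\Gamma_J$ that lie in a given subgroup of $G$. We write $U_\beta$ for the root subgroup of a root $\beta$.

\begin{lemma}\label{lem:generated}
For admissible $J$, the group $\Gamma_J$ is generated by $U_P$ and $G_J$. In particular, $\Gamma_J\subseteq\Gamma_{J'}$ when $J\subseteq J'$.
\end{lemma}

\begin{proof}
A positive root outside $R_I$ lies either in $R_J$ or outside $R_{J^+}$. Hence $U_P\subseteq\Gamma_J$. Conversely, let $\beta$ be a positive root outside $R_{J^+}$. We show that some $W_J$-conjugate of $\beta$ is positive and lies outside $R_I$, so that $U_\beta\subseteq\langle U_P,G_J\rangle$.

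We may assume $\beta\in R_I$. Then $\beta$ involves a simple root $\alpha\in I\setminus J$ adjacent to a component $J_0$ of $J$. Write $\beta=\beta_0+\beta_1$, where $\beta_0$ is the part supported on $J_0$. Suppose that $\beta$ is orthogonal to $J_0$. Then $(\beta_0,\gamma)=-(\beta_1,\gamma)\ge0$ for all $\gamma\in J_0$, with at least one strict inequality. A non-zero dominant vector of an irreducible root system involves every simple root. This forces $J_0\subseteq I$, contrary to admissibility.

The vectors $w\beta-\beta$, for $w\in W_{J_0}$, therefore span a non-zero $W_{J_0}$-stable subspace of the span of $J_0$. By irreducibility they span all of it. Hence some $w\beta$ involves a node of $J_0\setminus I$. This root is positive, because its coefficient of $\alpha$ is that of $\beta$.
\end{proof}

\begin{proposition}\label{prop:support}
Let $H\subseteq G$ be a subgroup that contains a conjugate of $U_P$. There are an admissible set $J'$ and an element $g\in G$ such that, for all admissible $J$ and all $x\in G$,
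\[
x\Gamma_Jx^{-1}\subseteq H\quad\Longleftrightarrow\quad J\subseteq J'\ \text{ and }\ x\in g\,G_{J'}Q_J.
\]
\end{proposition}

\begin{proof}
Choose an admissible $J'$ of maximal size such that $H$ contains a conjugate of $\Gamma_{J'}$. After conjugating $H$, we may assume $\Gamma_{J'}\subseteq H$, and we take $g=1$. The implication from right to left follows from Lemma \ref{lem:generated}, since $G_{J'}\subseteq H$ and $Q_J$ normalises $\Gamma_J$.

Now suppose $x\Gamma_Jx^{-1}\subseteq H$. By the Bruhat decomposition, $x\in p\,\dot w\,Q_J$, where $p\in Q_{J'}$ and $\dot w$ represents an element $w$ of minimal length in $W_{J'^+}\,w\,W_{J^+}$. The group $H'=p^{-1}Hp$ contains both $\Gamma_{J'}$ and $\dot w\Gamma_J\dot w^{-1}$.

Take a reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_m}$, and put $\beta_k=s_{\alpha_1}\cdots s_{\alpha_{k-1}}\alpha_k$. Then $\beta_k$ is positive and $w^{-1}\beta_k$ is negative. By minimality, $w^{-1}$ keeps the positive roots of $R_{J'^+}$ positive, and $w$ keeps those of $R_{J^+}$ positive. Hence $\beta_k\notin R_{J'^+}$ and $-w^{-1}\beta_k\notin R_{J^+}$. It follows that
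\[
U_{\beta_k}\subseteq U_{Q_{J'}}\subseteq H',\qquad U_{-\beta_k}\subseteq\dot w\,U_{Q_J}\dot w^{-1}\subseteq H'.
\]
By induction on $k$, the group $H'$ contains $U_{\pm\alpha_k}$ and a representative of $s_{\alpha_k}$. Indeed, $U_{\pm\alpha_k}$ is conjugate to $U_{\pm\beta_k}$ by a product of the earlier representatives. Put $S=\{\alpha_1,\ldots,\alpha_m\}$. We have shown that $H'$ contains $G_S$ and a representative of $w$. Therefore it also contains $\Gamma_J$.

The set $J''=J\cup J'\cup S$ is admissible. To see this, note that each component of $S$ contains a node $\gamma$ with $\ell(s_\gamma w)<\ell(w)$. Minimality gives $\gamma\notin J'^+$, so $\gamma$ lies outside $I$ or is adjacent to $J'$. In either case the component of $J''$ containing $\gamma$ has a node outside $I$.

Since $H'$ contains $U_P$ and $G_{J''}$, it contains $\Gamma_{J''}$ by Lemma \ref{lem:generated}. The choice of $J'$ forces $J''=J'$. Thus $J\subseteq J'$ and $w\in W_{J'}$, and minimality gives $w=1$. So $x\in Q_{J'}Q_J$. Finally, $Q_{J'}$ is the product of $G_{J'}$, the group $G_{I\cap J'^\perp}$, and the Borel subgroup. The last two lie in $Q_J$, so $Q_{J'}Q_J=G_{J'}Q_J$.
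\end{proof}

\begin{corollary}\label{cor:system}
The bundles $\sB_J^\vee\subseteq X_J\times M$, with the admissible sets ordered by inclusion, form a support system with matrix \eqref{eq:f}.
\end{corollary}

\begin{proof}
If $\varphi$ lies in the image of some projection, then its stabiliser contains a conjugate of $U_P$, by Lemma \ref{lem:generated}. Apply Proposition \ref{prop:support} to this stabiliser. The fibre over $\varphi$ in $X_J$ is empty unless $J\subseteq J'$. In that case it is a translate of the Schubert variety
\[
Q_{J'}Q_J/Q_J\cong G_{J'}/(G_{J'}\cap Q_J).
\]
This is a flag variety with Hodge polynomial $W_{J'}(q)/W_{J'\cap J^+}(q)$.
\end{proof}

\section{The middle Hodge numbers}\label{sec:middle}

One row of the Hodge diamond remains, and it is determined by Chern classes.

\begin{proposition}\label{prop:hrr}
Let $Z$ be a smooth zero locus, of the expected codimension, of a bundle $\sB$ on a smooth projective variety $X$. Let $x_i$ and $b_j$ be the Chern roots of $T_X$ and $\sB$. Then
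\begin{equation}\label{eq:hrr}
\sum_{p,p'}(-1)^{p'}h^{p,p'}(Z)\,y^p=\int_X\prod_i\frac{x_i(1+ye^{-x_i})}{1-e^{-x_i}}\ \prod_j\frac{1-e^{-b_j}}{1+ye^{-b_j}}.
\end{equation}
\end{proposition}

\begin{proof}
The left side is $\sum_p\chi(Z,\Omega_Z^p)y^p$. Apply the Hirzebruch--Riemann--Roch formula for this genus \cite{Hi}. The normal bundle of $Z$ is $\sB|_Z$, and the class of $Z$ in $X$ is $\prod_jb_j$.
\end{proof}

For homogeneous bundles the Chern roots are weights, and Bott's residue formula writes \eqref{eq:hrr} as a finite sum over the Weyl group. For $\cS_{\mathbf k}$ they are as follows. Let $z_{i,1},\ldots,z_{i,k_i}$ be the Chern roots of $K_i^\vee$, and let $z_{i,l}$, for $k_i<l\le d_i$, be those of $(\CC^{d_i}/K_i)^\vee$. The tangent bundle has roots $z_{i,j}-z_{i,l}$ with $j\le k_i<l$. An edge $e\in E_{\mathbf k}$ contributes the roots $\sum_jz_{s_j(e),1}-z_{t(e),l}$ with $l>k_{t(e)}$.

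We can now prove the theorems of Sections 1 and \ref{sec:main}.

\begin{proof}[Proof of Theorems \ref{thm:special}, \ref{thm:main} and \ref{thm:subreps}]
Apply Theorem \ref{thm:lefschetz} to the support systems of Corollary \ref{cor:system} and Proposition \ref{prop:hyperquiver}. This gives the identity and the two decompositions in Theorem \ref{thm:main}. For the hyperquiver systems it remains to invert $f$. The $q$-binomial theorem says that $\sum_{j=0}^x\theta_j\qb xj=0$ for $x>0$. Applying it at each vertex shows that
\[
\bar f_{\mathbf k,\mathbf l}=f_{\mathbf k,\mathbf l}\prod_i\theta_{l_i-k_i}.
\]
Applying it twice at each vertex, once for $a_i$ and once for $b_i$, shows that
\[
\bar f_{(\mathbf a,\mathbf b),(\mathbf a',\mathbf b')}=f_{(\mathbf a,\mathbf b),(\mathbf a',\mathbf b')}\prod_i\theta_{a_i-a_i'}\,\theta_{b_i'-b_i}.
\]
These are the coefficients in Theorems \ref{thm:special} and \ref{thm:subreps}.

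Finally, we compute the Hodge numbers by descending induction on $\alpha$. Suppose that $h(Z_\beta)$ is known for all $\beta>\alpha$, and put $N=N_\alpha$. If $N<0$, then $Z_\alpha$ is empty. Otherwise, since $\bar f_{\alpha\alpha}=1$, Theorem \ref{thm:lefschetz}(a) gives $h^{p,p'}(Z_\alpha)$ for $p+p'>N$. Serre duality, $h^{p,p'}=h^{N-p,N-p'}$, gives the values for $p+p'<N$. The only unknown left in the coefficient of $y^p$ in \eqref{eq:hrr} is $h^{p,N-p}(Z_\alpha)$, and it is therefore determined.
\end{proof}

\appendix

\section{Hodge modules and perverse sheaves}\label{app}

We use Saito's derived categories of mixed Hodge modules \cite{Sa90}. They carry direct and inverse images and Verdier duality, compatible with those on constructible complexes, and satisfy proper base change. On a point they reduce to complexes of mixed Hodge structures.

\begin{theorem}[\cite{BBD,Sa88,Sa90}]\label{thm:saito}
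Let $\pi$ be a projective morphism from a smooth irreducible variety of dimension $n$. Then $\pi_*\QQ$ is a finite direct sum of shifts of intersection complexes $\mathrm{IC}(Y,\mathbb L)$. Here $Y$ is closed and irreducible, and $\mathbb L$ is a polarisable variation of Hodge structure on a smooth dense open subset of $Y$. The multiplicities of the simple summands are unique, and the Verdier dual of $\pi_*\QQ$ is $\pi_*\QQ(n)[2n]$.

If $\dim Y=m$, then the complex $\cI=\mathrm{IC}(Y,\QQ)[-m]$ has Verdier dual $\cI(m)[2m]$. For $j>0$, its $j$-th cohomology sheaf has support of dimension less than $m-j$.
\end{theorem}

\begin{theorem}[{Artin; Beilinson \cite[Lemma 3.3]{Be}; see \cite[Theorems 5.1.1 and 5.1.2]{dCM}}]\label{thm:beilinson}
Let $C$ be a perverse sheaf on an affine space $M$, and let $\iota$ be the inclusion of the complement of a general affine hyperplane. Then $H^i(M,\iota_!\iota^*C)=0$ for $i\ne0$.
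\end{theorem}

A constructible complex on a vector space is \emph{monodromic} if its cohomology sheaves are locally constant on the orbits of $\CC^\times$. This holds for $\pi_{\alpha*}\CC$ and its summands.

\begin{theorem}[{\cite{Br}, \cite[Sections 3.7 and 10.3]{KS}}]\label{thm:fourier}
The Fourier--Sato transform $\mathsf F$, suitably shifted, is an equivalence from monodromic complexes on $M$ to monodromic complexes on $M^\vee$, and it preserves perverse sheaves. Let $X$ be smooth and projective, and let $\sK\subseteq X\times M$ be a subbundle with annihilator $\sK^\perp\subseteq X\times M^\vee$. If $\pi$ and $\rho$ are their projections to $M$ and $M^\vee$, then $\mathsf F(\pi_*\CC[\dim\sK])\cong\rho_*\CC[\dim\sK^\perp]$.
\end{theorem}

\end{document}
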